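\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Sc{\mathcal S}
\def\Nc{\mathcal N}
\def\Mc{\mathcal M}
\def\Vc{\mathcal V}
\def\one{\mathbf 1}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A characterization of compact Fourier integral operators on weighted modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize compactness on weighted modulation spaces for Fourier integral operators with an arbitrary tame phase and an arbitrary tempered symbol. For symbols in Sj\"ostrand's class, compactness on $M^p_m$ means that the symbol vanishes at infinity. On $M^{p,q}_m$, $p\ne q$, we need no additional condition on the phase, and the criterion involves its geometry and the number $1/p-1/q$.
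\end{abstract}

\section{Introduction}

In this paper we determine when a {\it Fourier integral operator} (FIO) is compact between weighted modulation spaces. Boundedness and Schatten class properties are treated in \cite{CN,CNR,CTW,GZ,OUT,TCG}, among other works. As far as we know, compactness has been characterized only for regular symbols, and in terms of the symbol only for quadratic phases.

The FIO with phase $\Phi$ and symbol $\sigma\in\Sc'(\R^{2d})$ is the operator $T:\Sc(\R^d)\to\Sc'(\R^d)$ given, in the weak sense, by
$$
Tf(x)=\int_{\R^d}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta .
$$
Throughout, $\Phi$ is {\it tame}: it is real and smooth, its derivatives of order at least two are bounded, and $\inf|\det\partial^2_{x,\eta}\Phi|>0$. By Hadamard's theorem,
$$
\iota(x,\eta)=(\nabla_\eta\Phi(x,\eta),\eta),\qquad \kappa(x,\eta)=(x,\nabla_x\Phi(x,\eta))
$$
are bilipschitz bijections of $\R^{2d}$. The {\it canonical transformation} of $\Phi$ is $\chi=\kappa\circ\iota^{-1}$.

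Our starting point is the work of Fern\'andez, Galbis and Primo \cite{FGP}. For $\sigma\in M^\infty_{1\otimes v_{s_0}}$, $s_0>2d$, they proved that the compactness of $T:M^p_{m\circ\chi}\to M^p_m$ is independent of $p\in[1,\infty]$ and of the $v_s$-moderate weight $m$, $s<s_0-2d$. They showed that $\sigma\in M^0$ is sufficient, and that it is necessary when $\Phi$ is quadratic. For mixed norms they assumed, following \cite{CNR}, that
\begin{equation}\label{P}
\sup_{x,x',\eta}|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x',\eta)|<\infty .
\end{equation}
Stockdale and Waters \cite{SW} obtained the sufficiency of $\sigma\in M^0$ for $\sigma\in M^{\infty,1}_{1\otimes v_S}$, $S>s+2d$, from a theorem on localized operators. They avoid (\ref{P}) by replacing the domain with a pullback of $M^{p,q}_m$. For pseudodifferential operators (PSDOs) with symbols in Sj\"ostrand classes see \cite{BGHO,FG}, and \cite{NPTT} for the quasi-Banach case.

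We make no regularity assumption on $\sigma$. We call $T$ {\it stable} if it stays bounded when $m$ is multiplied by any $v$-moderate weight, for some unbounded $v$ that may grow arbitrarily slowly. Let $\gamma(z)=e^{-\pi|z|^2}$. Our main result, Theorem \ref{main}, shows that for $1<p,q<\infty$
$$
T:M^{p,q}_{m\circ\chi}\to M^{p,q}_m\ \mbox{ is compact}\iff T\mbox{ is stable and }\sigma*\gamma\in\Nc^0_{1/p-1/q}.
$$
The space $\Nc^0_\delta$ is described explicitly in (\ref{delta}). For $\delta=0$ it consists of the bounded functions vanishing at infinity. For stable operators the criterion holds for all $0<p,q\le\infty$, and it has a version for any two modulation spaces. It has the following consequences.
\begin{itemize}
\item For $\sigma\in M^{\infty,1}_{1\otimes v_s}$, $s\ge0$, and every tame phase, compactness on $M^p_m$ is equivalent to $\sigma\in M^0$ and to $\sigma(z)\to0$ (Theorem \ref{sjo}). In Theorem \ref{Mp} the symbol class is replaced by mere boundedness of $T$.
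\item On $M^p$ it suffices that $\sigma$ has more than $d+d|1/p-1/2|$ derivatives, instead of more than $2d$. This number cannot be lowered (Theorem \ref{sob}).
\item For every tame phase and all $p,q$, we describe explicitly the symbols for which $T$ is bounded, or compact, on $M^{p,q}_m$ for all weights (Theorem \ref{all}).
\item For $p\neq q$, condition (\ref{P}) is necessary for the mixed norm results of \cite{FGP} (Theorem \ref{phase}). Without it, for $\sigma\in S^0_{0,0}$, we find the set of pairs $(p,q)$ for which $T$ is compact, up to two critical lines (Theorem \ref{strip}).
\end{itemize}
Stability is a condition on the operator, not a size condition on the symbol. It cannot be dropped from the criterion, even for $\sigma\in S^0_{0,0}$ (Proposition \ref{endpoint}). At the extreme exponents, for instance on $M^1$, there are compact operators that are not stable, and our criterion does not cover them.

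Several ideas come from earlier work. The relation between the Gabor matrix and the symbol is that of \cite{CNR}. The form of the criterion and its Tauberian step go back to Werner \cite{We}, who showed that an operator on $L^2$ is compact if and only if it is norm continuous under phase space shifts and its Berezin transform vanishes at infinity; see also \cite{FH}. Approximation of quasi-local operators by band operators is known from \cite{LR,ST,SZ}. We prove a version for quasi-Banach mixed norms, and we derive quasi-locality from weighted estimates.

\section{Preliminaries}

\subsection{Modulation spaces}
We write $\jb z=1+|z|$, $v_s(z)=\jb z^s$, $\pi(x,\xi)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$ and $V_gf(z)=\langle f,\pi(z)g\rangle$. A positive continuous function $m$ is $v$-moderate if $m(z+u)\le Cm(z)v(u)$. By a {\it weight} we mean a function that is $v_s$-moderate for some $s\geq 0$. For $0<p,q\le\infty$ and $0\ne g\in\Sc$, the space $M^{p,q}_m$ consists of the $f\in\Sc'$ with $\norm{mV_gf}_{L^{p,q}}<\infty$, the inner norm being taken in $x$. We put $M^p_m=M^{p,p}_m$. The closure of $\Sc$ in $M^\infty$ is $M^0$; it consists of the $f$ with $V_gf\in C_0$. The class $S^0_{0,0}$ consists of the smooth functions that are bounded with all their derivatives.

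Let $\Vc$ be the set of continuous, nondecreasing, unbounded functions $v:[0,\infty)\to[1,\infty)$ of polynomial growth with $v(0)=1$ and $v(t+t')\le v(t)v(t')$. We write $v(z)=v(|z|)$. Thus $v_s\in\Vc$ for $s>0$.

\begin{lemma}\label{slow}
If $t_n,R_n\ge0$ and $\sum t_n<\infty$, then $\sum t_nv(R_n)<\infty$ for some $v\in\Vc$.
\end{lemma}
\begin{proof}
Choose $1\le L_k\uparrow\infty$ with $\sum_{R_n>L_k}t_n\le e^{-2k}$, and put
$$
\log v(t)=\sum_{k\ge1}\min(1,2^{-k}t/L_k).
$$
This function is concave, unbounded and $O(\log(2+t))$, so $v\in\Vc$. The bound $v(L_k)\le e^{k+1}$ gives the conclusion.
\end{proof}

\subsection{Sequence spaces}
Let $\Gamma=\frac12\Z^d$ and $\Lambda=\Gamma\times\Gamma$. We denote by $[\,\cdot\,]$ coordinatewise rounding to the nearest point of $\frac12\Z$, upwards in case of a tie. The spaces $\ell^{p,q}_m(\Lambda)$ are solid and have the Fatou property. Translation by $\zeta\in\Lambda$ has quasi-norm $O(\jb\zeta^K)$ for some $K$, and is an isometry if $m=1$. For $\rho=\min(1,p,q)$, the triangle inequality in $\ell^{p/\rho,q/\rho}_{m^\rho}$ gives
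\begin{equation}\label{convex}
\Big\Vert\sum_n|c^n|\Big\Vert^\rho\le\sum_n\norm{c^n}^\rho,\qquad
\big\Vert(\E|c|^\rho)^{1/\rho}\big\Vert^\rho\le\E\norm c^\rho ,
\end{equation}
where, in the second inequality, $c$ is a random sequence.

We fix exponents in $(0,\infty]$ and weights $m_1,m_2$, and set
$$
X=\ell^{p_1,q_1}_{m_1},\quad Y=\ell^{p_2,q_2}_{m_2},\quad \Mc_i=M^{p_i,q_i}_{m_i},\quad\rho=\min(1,p_2,q_2).
$$
Let $U$ be the set of finitely supported sequences in the unit ball of $X$. For a matrix $A=(a_{\mu,\lambda})_{\mu,\lambda\in\Lambda}$ we put $\norm A=\sup_{c\in U}\norm{Ac}_Y$. If $\norm A<\infty$, solidity shows that the series defining $(Ac)_\mu$ converges absolutely for all $c\in X$. By the Fatou property, $A$ then acts on $X$ with the same bound. We call $A$ {\it compact} if $A(U)$ is relatively compact in $Y$, and {\it finite} if it has finitely many nonzero entries.

\begin{lemma}\label{select}
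Put $(A^\vee c)_\mu=\sup_\lambda|a_{\mu,\lambda}c_\lambda|$. Then $\norm{A^\vee c}_Y\le2^{1/\rho}\norm A\norm c_X$.
\end{lemma}
\begin{proof}
We may assume that $c$ is finitely supported. Let $\epsilon_\lambda$ be independent random signs. Since $\max(|a+b|,|a-b|)\ge|a|$, we have $|(A(\epsilon c))_\mu|\ge(A^\vee c)_\mu$ with probability at least $1/2$. Hence $(A^\vee c)^\rho\le2\E|A(\epsilon c)|^\rho$, and (\ref{convex}) applies.
\end{proof}

\subsection{Gabor frames}
We fix $g\in\Sc(\R^d)$ such that $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a Parseval frame \cite[Section 6.4]{Gr}. Let $C_gf=(V_gf(\lambda))_\lambda$ and $D_gc=\sum c_\lambda\pi(\lambda)g$. Then $f=D_gC_gf$, with convergence in $\Sc$ for $f\in\Sc$ and in $\Sc'$ for $f\in\Sc'$. The maps $C_g:M^{p,q}_m\to\ell^{p,q}_m$ and $D_g:\ell^{p,q}_m\to M^{p,q}_m$ are bounded for all $0<p,q\le\infty$ and all weights \cite{GS,Gr,To}. The same facts hold on $\R^{2d}$ for the Parseval frame generated by $G=g\otimes\overline{\hat g}$ and $\Lambda\times\Lambda$.

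\subsection{Matrix representation of operators}
The Gabor matrix $A$ of $T$ has entries $a_{\mu,\lambda}=\langle T\pi(\lambda)g,\pi(\mu)g\rangle$. We say that $T:\Mc_1\to\Mc_2$ is bounded if $\norm{Tf}_{\Mc_2}\le C\norm f_{\Mc_1}$ on $\Sc$. We have $A=C_gTD_g$ on finitely supported sequences and $T=D_gAC_g$ on $\Sc$. Therefore $\norm T\asymp\norm A$, and $A$ is compact if $T$ is. A bounded $T$ is always extended to $\Mc_1$ by the formula $T=D_gAC_g$. This is the only bounded extension if $p_1,q_1<\infty$.

For $z=(x,\eta)$ and $\zeta=(\zeta_1,\zeta_2)$ in $\Lambda$, put
\begin{equation}\label{coord}
\mu=[\kappa z]+(0,\zeta_1),\qquad\lambda=[\iota z]+(\zeta_2,0).
\end{equation}
This is a bijection of $\Lambda\times\Lambda$: if $\mu=(x,\xi)$ and $\lambda=(y,\eta)$, then $z=(x,\eta)$ and $\zeta=(\xi,y)-[\nabla\Phi(z)]$. Moreover,
\begin{equation}\label{dist}
\jb{\mu-\chi\lambda}\asymp\jb\zeta .
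\end{equation}
Indeed, $|\mu-\chi\lambda|\le C\jb\zeta$ because $\chi\iota z=\kappa z$. Conversely, let $z'=\iota^{-1}\lambda$. Both $|z-z'|$ and $|(\xi,y)-\nabla\Phi(z')|$ are at most $|\mu-\chi\lambda|$, and $\nabla\Phi$ is Lipschitz.

For any matrix $A$ we write $a_\zeta(z)=a_{\mu,\lambda}$ and call $a_\zeta$ its {\it $\zeta$-diagonal}. The matrix $A_\zeta$ keeps this diagonal and is zero elsewhere. We also put $b_\zeta(z)=V_G\sigma(z,\zeta)$ for $z,\zeta\in\Lambda$.

\begin{lemma}\label{compare}
Let $A$ be the Gabor matrix of $T$.
\begin{itemize}
\item[(1)] There is a bounded family $\{G_z\}_{z\in\Lambda}$ in $\Sc(\R^{2d})$ with $|a_\zeta(z)|=|V_{G_z}\sigma(z,\zeta)|$.
\item[(2)] Let $(t_\zeta)$ be either $(a_\zeta)$ or $(b_\zeta)$. For each $N$ there is a continuous seminorm $P_N$ on $\Sc$ such that, for $\psi\in\Sc$ and $u,\omega\in\R^{2d}$,
$$
|V_\psi\sigma(u,\omega)|\le P_N(\psi)\sum_{z,\zeta\in\Lambda}\jb{u-z}^{-N}\jb{\omega-\zeta}^{-N}|t_\zeta(z)|.
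$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $\tau=e^{2\pi i\Phi}\sigma$. The definition of $T$ gives $|a_\zeta(z)|=|V_G\tau(z,[\nabla\Phi(z)]+\zeta)|$. Put
$$
\theta_z(t)=\Phi(z+t)-\Phi(z)-[\nabla\Phi(z)]\cdot t,\qquad G_z=e^{-2\pi i\theta_z}G.
$$
Uniformly in $z$, we have $|\nabla\theta_z(t)|\le C\jb t$ and the higher derivatives of $\theta_z$ are bounded. So $\{G_z\}$ is bounded in $\Sc$. Up to a unimodular constant, $e^{-2\pi i\Phi}\pi(z,[\nabla\Phi(z)]+\zeta)G$ equals $\pi(z,\zeta)G_z$. This proves (1).

Expanding $\tau$ and $\sigma$ in the Gabor frame, we get
\begin{equation}\label{expand}
\sigma=\sum_{z,\zeta}\tilde a_\zeta(z)\pi(z,\zeta)G_z=\sum_{z,\zeta}b_\zeta(z)\pi(z,\zeta)G,\qquad|\tilde a_\zeta|=|a_\zeta|.
\end{equation}
Now (2) follows by pairing with $\pi(u,\omega)\psi$, since $(\psi_1,\psi_2)\mapsto V_{\psi_1}\psi_2$ is continuous from $\Sc\times\Sc$ to $\Sc$.
\end{proof}

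In particular, $\norm\sigma_{M^\infty}\le C\sup|a_{\mu,\lambda}|$.

\section{Compactness of FIOs}

\subsection{FIOs between two modulation spaces}

For a weight $w$, let $\norm A_w$ be the quantity $\norm A$ computed with $m_1\cdot(w\circ\chi)$ and $m_2w$ in place of $m_1$ and $m_2$.

\begin{definition}
Let $v\in\Vc$. A matrix $A$ is {\it $v$-stable} if $\norm A_w<\infty$ for every $v$-moderate $w$. It is {\it stable} if this holds for some $v\in\Vc$. The operator $T:\Mc_1\to\Mc_2$ is stable if its Gabor matrix is. Equivalently, for some $v\in\Vc$,
$$
T:M^{p_1,q_1}_{m_1\cdot(w\circ\chi)}\to M^{p_2,q_2}_{m_2w}\quad\mbox{is bounded for every $v$-moderate }w.
$$
\end{definition}

\begin{definition}\label{defN}
For $F:\R^{2d}\to\mathbb C$ put
$$
(S_Fc)_\mu=\sup\big\{|F(z)c_{[\iota z]}|:\ z\in\R^{2d},\ [\kappa z]=\mu\big\},\qquad
\norm F_\Nc=\sup_{\norm c_X\le1}\norm{S_Fc}_Y .
$$
Let $\Nc$ be the space of all $F$ with $\norm F_\Nc<\infty$. Let $\Nc^0$ be the closed subspace of those with $\norm{\one_{|z|>R}F}_\Nc\to0$ as $R\to\infty$. Sequences on $\Lambda$ are regarded as functions vanishing off $\Lambda$.
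\end{definition}

Both spaces are solid, and the first inequality in (\ref{convex}) holds in $\Nc$. We write $F^R(z)=\sup_{|u|\le R}|F(z+u)|$, and use the same notation for sequences.

\begin{lemma}\label{Nprop}
There is $K\ge0$ such that the following hold for all large $N$.
\begin{itemize}
\item[(1)] $\norm{F^R}_\Nc\le C\jb R^K\norm F_\Nc$. Convolution of $|F|$ with $\jb\cdot^{-N}$, over $\Lambda$ or over $\R^{2d}$, is bounded on $\Nc$. These operations preserve $\Nc^0$.
\item[(2)] For every matrix, $\norm{a_\zeta}_\Nc\le C\jb\zeta^K\norm A$ and $\norm{A_\zeta}\le C\jb\zeta^K\norm{a_\zeta}_\Nc$. The factor $\jb\zeta^K$ can be omitted if $m_1=m_2=1$.
\item[(3)] With the notation of Lemma \ref{compare},
$$
\norm{V_\psi\sigma(\cdot,\omega)}^\rho_\Nc\le CP_N(\psi)^\rho\sum_\zeta\jb{\omega-\zeta}^{-N\rho}\norm{t_\zeta}_\Nc^\rho .
$$
For $\omega\in\Lambda$, both $\norm{a_\omega}^\rho_\Nc$ and $\norm{b_\omega}^\rho_\Nc$ are at most a constant times this sum. If the sum is finite and all $t_\zeta\in\Nc^0$, these three functions belong to $\Nc^0$.
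\end{itemize}
\end{lemma}
\begin{proof}
(1) Since $\iota$ and $\kappa$ are Lipschitz, $S_{F^R}c\le(S_F(c^{R'}))^{R'}$ with $R'=C\jb R$. The map $c\mapsto c^{R'}$ is polynomially bounded on $X$ and on $Y$, which gives the first estimate. The convolutions are dominated by $C\sum_{n\ge1}n^{2d-N}F^n$. Finally, $\one_{|z|>L+R}F^R\le(\one_{|z|>L}F)^R$.

(2) Up to the two translations in (\ref{coord}), $S_{a_\zeta}$ is $A_\zeta^\vee$. Also $A_\zeta^\vee c\le A^\vee c$, so Lemma \ref{select} gives the first estimate. The number of nonzero entries in a row of $A_\zeta$ is uniformly bounded, because $\kappa^{-1}$ is Lipschitz. Hence $|A_\zeta c|\le CA_\zeta^\vee c$, which gives the second.

(3) Combine (1) with Lemma \ref{compare}.
\end{proof}

For $L\ge1$ and $k\in\Z^{2d}$, let $Q_k=Lk+[0,L)^{2d}$ and $Q_k^*=Lk+[-L,2L)^{2d}$. The matrix $A^{(L)}$ keeps the entries of $A$ for which $\mu\in Q_k$ and $\chi\lambda\in Q_k^*$ for some $k$, and is zero elsewhere. By (\ref{dist}), it is supported on the diagonals with $|\zeta|\le C_0L$.

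\begin{proposition}\label{band}
If $A$ is $v$-stable, there is $C$ such that
\begin{itemize}
\item[(1)] $\norm{\one_EA\one_{E'}}\le C/v(L)$ whenever $E,E'\subset\Lambda$ and ${\rm dist}(E,\chi E')\ge L$;
\item[(2)] $\norm{A-A^{(L)}}\le C/v(L)$ for all $L\ge1$.
\end{itemize}
\end{proposition}
\begin{proof}
We first show that the weighted bounds are uniform. Let $\vartheta=\log v$. Let $\mathcal K$ be the set of real functions $\phi$ on $\R^{2d}$ with $\phi(0)=0$ and $|\phi(z)-\phi(z')|\le\vartheta(z-z')$. It is compact in the topology of pointwise convergence. The function $\phi\mapsto\norm A_{e^\phi}$ is finite on $\mathcal K$. It is lower semicontinuous, being the supremum of the continuous functions $\norm{\one_Ee^\phi Ae^{-\phi\circ\chi}c}_Y$ over $c\in U$ and finite $E$. By Baire's theorem there are $C_1$, $\phi_0\in\mathcal K$ and a finite set $B\ni0$ such that $\norm A_{e^\phi}\le C_1$ whenever $\phi\in\mathcal K$ agrees with $\phi_0$ on $B$.

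Given any $\phi\in\mathcal K$, put
$$
\phi_+=\min_{b\in B}\big(\phi_0(b)+\vartheta(\cdot-b)\big),\qquad
\phi_-=\max_{b\in B}\big(\phi_0(b)-\vartheta(\cdot-b)\big),
$$
and $\tilde\phi=\max(\phi_-,\min(\phi,\phi_+))$. Then $\tilde\phi\in\mathcal K$ and $\tilde\phi=\phi_0$ on $B$. On $B$ we have $|\phi-\phi_0|\le C_2:=2\max_B\vartheta$. Hence $\phi_+\ge\phi-C_2$ and $\phi_-\le\phi+C_2$ everywhere, so $|\tilde\phi-\phi|\le C_2$. Thus $\norm A_{e^\phi}\le e^{2C_2}C_1$. After normalization, this bounds $\norm A_w$ uniformly over all $w$ with $w(z+u)\le w(z)v(u)$.

(1) Use $w(z)=v({\rm dist}(z,\chi E'))$. It equals $1$ on $\chi E'$ and is at least $v(L)$ on $E$.

(2) Fix one of the $3^{2d}$ cosets $I$ of $3\Z^{2d}$ in $\Z^{2d}$. The cubes $Q_l^*$, $l\in I$, tile $\R^{2d}$. Let $I'\subset I$ contain each element independently with probability $1/2$, and put
$$
E=\Lambda\cap\bigcup_{k\in I'}Q_k,\qquad E'=\Big\{\lambda\in\Lambda:\ \chi\lambda\in\bigcup_{l\in I\setminus I'}Q_l^*\Big\}.
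$$
Then ${\rm dist}(E,\chi E')\ge L$. Let $c\in U$, $k\in I$, $\mu\in Q_k$ and $y_l=\sum_{\chi\lambda\in Q_l^*}a_{\mu,\lambda}c_\lambda$. We have
$$
((A-A^{(L)})c)_\mu=\sum_{l\in I\setminus\{k\}}y_l,\qquad(\one_EA\one_{E'}c)_\mu=\one_{k\in I'}\sum_{l\in I\setminus I'}y_l .
$$
Given that $k\in I'$, the sums of $y_l$ over $I\setminus I'$ and over $I'\setminus\{k\}$ have the same distribution, and together they give the first sum. So, with probability at least $1/4$, the second expression is at least half the first in modulus. Therefore
$$
|(A-A^{(L)})c|^\rho\le8\,\E|\one_EA\one_{E'}c|^\rho\qquad\mbox{on }\bigcup_{k\in I}Q_k .
$$
Apply (\ref{convex}) and (1), and sum over the cosets.
\end{proof}

\begin{theorem}\label{matrix}
For a matrix $A$ with $\norm A<\infty$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $A$ is stable and compact.
\item[(2)] $A$ is stable and $a_\zeta\in\Nc^0$ for every $\zeta\in\Lambda$.
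\item[(3)] $A$ is a norm limit of finite matrices.
\end{itemize}
If $p_1,q_1>1$ and $p_2,q_2<\infty$, every compact matrix satisfies them.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $c^n\in U$ be supported in $|\lambda|>n$. By Proposition \ref{band}(1), $Ac^n\to0$ coordinatewise, and by compactness $Ac^n\to0$ in $Y$. Thus $\norm{A\one_{|\lambda|>R}}\to0$. The $\zeta$-diagonal of $A\one_{|\lambda|>R}$ agrees with $a_\zeta$ off a finite set, so $a_\zeta\in\Nc^0$ by Lemma \ref{Nprop}(2).

$(2)\Rightarrow(3)$. The matrix $A^{(L)}$ has finitely many nonzero diagonals, all in $\Nc^0$ by solidity. By Lemma \ref{Nprop}(2) it is a limit of finite matrices. Now use Proposition \ref{band}(2).

$(3)\Rightarrow(1)$. Compactness is clear. Write $A=\sum B_n$ with $B_n$ finite and $\sum\norm{B_n}^\rho<\infty$. Choose $R_n$ such that $|\mu|,|\chi\lambda|\le R_n$ on the support of $B_n$. For $v$-moderate $w$ we have $\norm{B_n}_w\le C_wv(2R_n)\norm{B_n}$. Lemma \ref{slow} provides $v$ for which the $\rho$-th powers of these bounds are summable.

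For the last assertion, let $A$ be compact. Since $p_2,q_2<\infty$, the truncations $\one_{|\mu|>R}$ tend to zero uniformly on compact subsets of $Y$. So $\norm{\one_{|\mu|>R}A}\to0$. Each row of $A$ lies in $\ell^{p_1',q_1'}_{1/m_1}$, where finitely supported sequences are dense because $p_1,q_1>1$. This gives (3).
\end{proof}

The next lemma replaces all the diagonals by a single function.

\begin{lemma}\label{tauber}
Let $T:\Mc_1\to\Mc_2$ be bounded. Then $\sigma*\gamma\in\Nc$, and $\norm{b_\zeta}_\Nc$ grows at most polynomially. Moreover, $\sigma*\gamma\in\Nc^0$ if and only if all $a_\zeta\in\Nc^0$, and if and only if all $b_\zeta\in\Nc^0$.
\end{lemma}
\begin{proof}
By Lemma \ref{Nprop}(2), $\norm{a_\zeta}_\Nc$ grows at most polynomially. By Lemma \ref{Nprop}(3), so does $\norm{b_\zeta}_\Nc$, and the last two conditions are equivalent. We have $\sigma*\varphi=V_{\varphi^*}\sigma(\cdot,0)$ with $\varphi^*(t)=\overline{\varphi(-t)}$. So the same lemma shows that $\varphi\mapsto\sigma*\varphi$ is continuous from $\Sc$ to $\Nc$, and that it takes values in $\Nc^0$ if all $a_\zeta\in\Nc^0$.

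Conversely, let $\sigma*\gamma\in\Nc^0$. Then $\{\varphi:\sigma*\varphi\in\Nc^0\}$ is a closed subspace of $\Sc$, and it contains all translates of $\gamma$ by Lemma \ref{Nprop}(1). A tempered distribution that annihilates these translates is zero, since $\hat\gamma$ has no zeros. So the subspace is all of $\Sc$. Taking $\varphi^*=\pi(0,\zeta)G$ gives $b_\zeta\in\Nc^0$.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a FIO with tame phase $\Phi$ and symbol $\sigma\in\Sc'(\R^{2d})$. Let $0<p_1,q_1,p_2,q_2\le\infty$ and let $m_1,m_2$ be weights. The following conditions on $T:M^{p_1,q_1}_{m_1}\to M^{p_2,q_2}_{m_2}$ are equivalent:
\begin{itemize}
\item[(1)] $T$ is stable and compact.
\item[(2)] $T$ is stable and $\sigma*\gamma\in\Nc^0$.
\item[(3)] $T$ is a norm limit of FIOs with phase $\Phi$ and symbols in $\Sc(\R^{2d})$.
\end{itemize}
If $p_1,q_1>1$ and $p_2,q_2<\infty$, they are also equivalent to
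\begin{itemize}
\item[(4)] $T$ is compact.
\end{itemize}
\end{theorem}
\begin{proof}
If $B$ is finite, then $D_gBC_g$ has finite rank and a Schwartz kernel, hence a Schwartz symbol. Conversely, a Schwartz symbol has a rapidly decreasing Gabor matrix, which is the limit of its finite sections. So (3) holds if and only if $A$ is a limit of finite matrices, and then $T$ is compact. The result follows from Theorem \ref{matrix} and Lemma \ref{tauber}.
\end{proof}

Some restriction on the exponents is needed in (4). If $g(x_0)\ne0$, the rank one operator $f\mapsto f(x_0)g$ is bounded on $M^1$. It fails (3), since the entries $a_{0,(0,\eta)}$ have constant nonzero modulus.

We now compute $\Nc$. For $j,k\in\Gamma$ let
$$
\Omega_{j,k}=\{(x,\eta)\in\R^{2d}:\ [\nabla_x\Phi(x,\eta)]=j,\ [\eta]=k\},\qquad F_{j,k}=\sup_{\Omega_{j,k}}|F|,
$$
with $F_{j,k}=0$ if $\Omega_{j,k}$ is empty. Thus $k$ is the incoming frequency and $j$ the outgoing one. For $\delta\in\R$ put
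\begin{equation}\label{delta}
\norm F_\delta=\begin{cases}
\sup_j\big(\sum_kF_{j,k}^{1/\delta}\big)^{\delta}&\mbox{if }\delta>0,\\[2pt]
\sup|F|&\mbox{if }\delta=0,\\[2pt]
\sup_k\big(\sum_jF_{j,k}^{1/|\delta|}\big)^{|\delta|}&\mbox{if }\delta<0.
\end{cases}
\end{equation}
Let $\Nc^0_\delta$ be the space of all $F$ with $\norm F_\delta<\infty$ and $\norm{\one_{|z|>R}F}_\delta\to0$.

\begin{proposition}\label{explicit}
Let $p_1\le p_2$ and $q_1\le q_2$. Then $\norm F_\Nc\asymp\norm{WF}_\delta$, where
$$
W=\frac{m_2\circ\kappa}{m_1\circ\iota},\qquad
\delta=\Big(\frac1{p_2}-\frac1{q_1}\Big)_+-\Big(\frac1{q_2}-\frac1{p_1}\Big)_+ .
$$
In particular, for $\Mc_1=M^{p,q}_{m\circ\chi}$ and $\Mc_2=M^{p,q}_m$ we have $\Nc^0=\Nc^0_{1/p-1/q}$, whatever the weight $m$.
\end{proposition}
\begin{proof}
Since $m_2([\kappa z])/m_1([\iota z])\asymp W(z)$, we may assume $m_1=m_2=1$. Say that $\lambda$ and $\mu$ are linked if $\lambda=[\iota z]$ and $\mu=[\kappa z]$ for some $z$. As $\chi$ is bilipschitz, each point is linked to boundedly many points. Let $c_{j,k}$ be the $\ell^{p_1}$ quasi-norm of $c$ on the set $\{[\iota z]:z\in\Omega_{j,k}\}\subset\Gamma\times\{k\}$. These sets have bounded overlap. Using $p_1\le p_2$, we get
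$$
\norm{S_Fc}_Y\le C\big\Vert\norm{F_{j,k}c_{j,k}}_{\ell^{p_2}_k}\big\Vert_{\ell^{q_2}_j},\qquad
\big\Vert\norm{c_{j,k}}_{\ell^{p_1}_j}\big\Vert_{\ell^{q_1}_k}\le C\norm c_X .
$$

Suppose $p_1\le q_2$, so that $\delta=(1/p_2-1/q_1)_+$. The inequalities of H\"older and Minkowski give
$$
\norm{S_Fc}_Y\le C\norm F_\delta\big\Vert\norm{c_{j,k}}_{\ell^{q_1}_k}\big\Vert_{\ell^{q_2}_j}
\le C\norm F_\delta\big\Vert\norm{c_{j,k}}_{\ell^{q_2}_j}\big\Vert_{\ell^{q_1}_k}\le C\norm F_\delta\norm c_X .
$$
For the converse, fix $j$ and choose $z_k\in\Omega_{j,k}$ for finitely many $k$. Let $c$ take the value $t_k$ at $[\iota z_k]$ and vanish elsewhere. Then $\norm c_X=\norm t_{q_1}$. The points $[\kappa z_k]$ lie in $\Gamma\times\{j\}$ and are repeated boundedly often, so $\norm{(F(z_k)t_k)}_{p_2}\le C\norm{S_Fc}_Y$. Taking suprema gives $\norm F_\delta\le C\norm F_\Nc$.

Suppose $p_1>q_2$. Then $q_1\le q_2<p_1\le p_2$ and $\delta=1/p_1-1/q_2<0$. Hence
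$$
\norm{S_Fc}_Y\le C\big\Vert\norm{F_{j,k}c_{j,k}}_{\ell^{q_2}_j}\big\Vert_{\ell^{q_2}_k}
\le C\norm F_\delta\big\Vert\norm{c_{j,k}}_{\ell^{p_1}_j}\big\Vert_{\ell^{q_2}_k}\le C\norm F_\delta\norm c_X .
$$
For the converse, fix $k$, choose $z_j\in\Omega_{j,k}$ for finitely many $j$, and put $c_\lambda=\max\{|t_j|:[\iota z_j]=\lambda\}$. Then $\norm c_X\le\norm t_{p_1}$ and $\norm{S_Fc}_Y\ge\norm{(F(z_j)t_j)}_{q_2}$. Take suprema again.
\end{proof}

The following sufficient condition for stability will be used repeatedly.

\begin{proposition}\label{suff}
Let $0<p,q\le\infty$, $\delta=1/p-1/q$, $\rho=\min(1,p,q)$ and $s\ge0$. Assume that
$$
\sum_{\zeta\in\Lambda}\big(v_s(\zeta)\norm{b_\zeta}_\delta\big)^\rho<\infty .
$$
Then $\sigma$ is continuous, and $T:M^{p,q}_{m\circ\chi}\to M^{p,q}_m$ is stable for every $v_s$-moderate $m$. It is compact if and only if $\sigma\in\Nc^0_\delta$.
\end{proposition}
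\begin{proof}
We compute quasi-norms of matrices with $X=Y=\ell^{p,q}$. By Lemma \ref{Nprop}(3), the hypothesis also holds for $a_\zeta$. By (\ref{dist}) and Lemma \ref{Nprop}(2), for $v$-moderate $w$,
$$
\norm{A_\zeta}_{mw}\le C\,v(C'\jb\zeta)\,v_s(\zeta)\norm{a_\zeta}_\delta ,
$$
where $C'$ depends only on $\Phi$. By Lemma \ref{slow}, the $\rho$-th powers are summable for a suitable $v\in\Vc$. So $T$ is stable, and by Theorem \ref{main} it is compact if and only if $\sigma*\gamma\in\Nc^0_\delta$.

The second series in (\ref{expand}) converges locally uniformly, so $\sigma$ is continuous. If $\sigma*\gamma\in\Nc^0_\delta$, then all $b_\zeta\in\Nc^0_\delta$ by Lemma \ref{tauber}. That series and Lemma \ref{Nprop}(1) then give $\sigma\in\Nc^0_\delta$. The converse follows from Lemma \ref{Nprop}(1).
\end{proof}

\subsection{FIOs on $M^p_m$}

\begin{theorem}\label{Mp}
Let $\sigma\in\Sc'(\R^{2d})$, $0<p\le\infty$ and $0\le t<s$. Assume that $T:M^p_{m\circ\chi}\to M^p_m$ is bounded for every $v_s$-moderate $m$. The following conditions are equivalent:
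\begin{itemize}
\item[(1)] $T:M^p_{m\circ\chi}\to M^p_m$ is compact for some $v_t$-moderate $m$.
\item[(2)] $T:M^p_{m\circ\chi}\to M^p_m$ is compact for every $v_t$-moderate $m$.
\item[(3)] $\sigma*\gamma\in C_0(\R^{2d})$.
\item[(4)] $\sigma\in M^0(\R^{2d})$.
\end{itemize}
\end{theorem}
\begin{proof}
For $v_t$-moderate $m$ the operator is $v_{s-t}$-stable. So (1), (2) and (3) are equivalent by Theorem \ref{main} and Proposition \ref{explicit}. If they hold, $T$ is a limit on $M^p$ of FIOs with Schwartz symbols. Since $\norm\sigma_{M^\infty}\le C\norm T_{M^p\to M^p}$ for every symbol, (4) follows. Finally, (4) implies (3) because $\sigma*\gamma=V_\gamma\sigma(\cdot,0)$.
\end{proof}

For every tame phase, the implication from (4) to (1) fails if $s=t=0$. Let $\psi_k=\psi(\cdot-k)$, $k\in\Z^d$, be orthonormal with $\psi\in C_c^\infty$. Let $I_n\subset\Z^d$ be disjoint sets with $n$ elements, and put
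$$
Tf=\sum_{n\ge1}\frac1n\sum_{k,l\in I_n}\langle f,\psi_k\rangle\psi_l .
$$
By the kernel theorem, $T$ is a FIO with phase $\Phi$. It is a projection of infinite rank, bounded on $M^p$ for $1\le p\le\infty$. Each term has a Schwartz symbol, and the terms with $n>n_0$ together contribute $O(1/n_0)$ to the entries of the Gabor matrix. Hence $\sigma\in M^0$.

\begin{theorem}\label{sjo}
Let $0<p\le\infty$, $s\ge0$ and $\sigma\in M^{\infty,\min(1,p)}_{1\otimes v_s}(\R^{2d})$. Then $T:M^p_{m\circ\chi}\to M^p_m$ is bounded for every $v_s$-moderate $m$, and the following conditions are equivalent:
\begin{itemize}
\item[(1)] $T$ is compact on $L^2(\R^d)$.
\item[(2)] $T:M^p_{m\circ\chi}\to M^p_m$ is compact for some (equivalently, every) $v_s$-moderate $m$.
\item[(3)] $\sigma\in M^0(\R^{2d})$.
\item[(4)] $\sigma\in C_0(\R^{2d})$.
\end{itemize}
\end{theorem}
\begin{proof}
The hypothesis is that of Proposition \ref{suff} with $\delta=0$, and it implies the corresponding one for $p=2$. So (1), (2) and (4) are equivalent. Condition (3) gives $\sigma*\gamma\in C_0$, hence (1) by Theorem \ref{main}. Finally, $C_0\subset M^0$.
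\end{proof}

Since $M^\infty_{1\otimes v_{s_0}}\subset M^{\infty,1}_{1\otimes v_s}$ for $s<s_0-2d$, this covers the symbols of \cite{FGP} and removes the restriction to quadratic phases. Boundedness for $s=0$ and $p\ge1$ is due to \cite{CNR}.

We now leave Sj\"ostrand's class. Let $H^r_{ul}$ be the uniformly local Sobolev space, normed by $\sup_z\norm{\sigma(z+\cdot)\varphi}_{H^r}$ with $0\ne\varphi\in C_c^\infty(\R^{2d})$. For $p=2$, the threshold below is the classical one for $L^2$ boundedness; see \cite{B1,B2}.

\begin{theorem}\label{sob}
Let $1\le p\le\infty$, $s\ge0$ and $r_p=d+d|1/p-1/2|$.
\begin{itemize}
\item[(1)] If $\sigma\in H^r_{ul}$ with $r>r_p+s$, then $T:M^p_{m\circ\chi}\to M^p_m$ is bounded for every $v_s$-moderate $m$. It is compact if and only if $\sigma\in C_0$.
\item[(2)] If $r<r_p$, then for every tame phase there is $\sigma\in H^r_{ul}\cap C_0$ such that $T$ is unbounded on $M^p$.
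\end{itemize}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{compare}, $|a_\zeta(z)|=|\hat h_z(\zeta)|$ with $h_z=\sigma(z+\cdot)\overline{G_z}$. For each multi-index $\beta$, the functions $t^\beta h_z(t)$ are bounded in $H^r$ uniformly in $z$. Sobolev's inequality for $\hat h_z$ on unit cubes gives
$$
\sup_z\sum_\zeta\jb\zeta^{2r}|a_\zeta(z)|^2<\infty .
$$
For $L=1,2,4,\dots$, let $B_L$ have entries $|a_\zeta(z)|$ where $L\le\jb\zeta<2L$, and zero elsewhere. A column of $B_L$ involves $O(L^d)$ points $z$. For each of them $\zeta_2$ is determined and $\zeta_1$ takes $O(L^d)$ values. By Cauchy--Schwarz the column sums are $O(L^{3d/2-r})$, and the same holds for the row sums.

Next, split $B_L$ according to the cube of side $L$ that contains $z$. Each piece has Hilbert--Schmidt norm $O(L^{d-r})$. Its rows and columns lie within distance $CL$ of the images under $\kappa$ and $\iota$ of the centre of the cube. These neighbourhoods have bounded overlap, so $B_L$ has norm $O(L^{d-r})$ on $\ell^2$. By interpolation, its norm on $\ell^p$ is $O(L^{r_p-r})$.

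By (\ref{dist}), a $v_{s'}$-moderate weight costs a factor $CL^{s'}$. Summing over $L$, we see that Theorem \ref{Mp} applies with any $s'\in(s,r-r_p)$. So $T$ is compact if and only if $\sigma\in M^0$. In that case $\sigma*\varphi\in C_0$ for all $\varphi\in\Sc$. As $r>d$, the symbol is bounded and uniformly continuous, so $\sigma\in C_0$. The converse holds because $C_0\subset M^0$.

(2) We may assume $r\ge d/2$. If the assertion fails, the closed graph theorem gives $\norm T\le C(\norm\sigma_{H^r_{ul}}+\norm\sigma_\infty)$. Let $0\le\psi\in C_c^\infty(B(0,1/4))$ be nonzero, and put
$$
u_1(x)=L^{d/2}\sum_{n\in\Z^d,\,|n|\le L}\psi(L(x-n)),\qquad u_2(x)=\sum_{n\in\Z^d,\,|n|\le L}\psi(x-n).
$$
Use a window that equals $1$ on $B(0,1/3)$ and is supported in $B(0,1/2)$. For $x$ near one of the points $n$, the transforms of $u_1$ and $u_2$ at $(x,\xi)$ have moduli $L^{-d/2}|\hat\psi(\xi/L)|$ and $|\hat\psi(\xi)|$. So, for all $1\le a\le\infty$,
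$$
\norm{u_1}_{M^a}\ge cL^{2d/a-d/2},\qquad\norm{u_2}_{M^a}\ge cL^{d/a}.
$$
For $p\le2$ take $\sigma=L^{-r}e^{-2\pi i\Phi}u_1\otimes u_2$. On its support $|\nabla\Phi|\le CL$, so its derivatives of order $k$ have $L^2$ norm $O(L^{k-r})$ on unit balls. By interpolation $\norm\sigma_{H^r_{ul}}\le C$, and also $\norm\sigma_\infty\le C$. But $Tf=L^{-r}u_1\int u_2\hat f$, so
$$
\norm T\asymp L^{-r}\norm{u_1}_{M^p}\norm{u_2}_{M^{p'}}\ge cL^{r_p-r}\to\infty .
$$
For $p\ge2$, exchange $u_1$ and $u_2$.
\end{proof}

We leave the case $r=r_p$ undecided.

\subsection{FIOs on $M^{p,q}_m$}

In this subsection $0<p,q\le\infty$, $\delta=1/p-1/q$ and $\rho=\min(1,p,q)$. The first result is in the spirit of Beals' characterization of PSDOs \cite{Be}.

\begin{theorem}\label{all}
For $\sigma\in\Sc'(\R^{2d})$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $T:M^{p,q}_{m\circ\chi}\to M^{p,q}_m$ is bounded for every weight $m$.
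\item[(2)] $\norm{b_\zeta}_\delta=O(\jb\zeta^{-N})$ for every $N$.
\item[(3)] $\sigma$ is smooth and $\norm{\partial^\beta\sigma}_\delta<\infty$ for every $\beta$.
\end{itemize}
If they hold, $T$ is compact for some (equivalently, every) weight if and only if $\sigma\in\Nc^0_\delta$.
\end{theorem}
\begin{proof}
Assume (1) and take $X=Y=\ell^{p,q}$. Then $A$ is $v_s$-stable for every $s>0$, so $\norm{A-A^{(L)}}\le C_sL^{-s}$. For $|\zeta|>C_0L$, the matrices $A$ and $A-A^{(L)}$ have the same $\zeta$-diagonal. By Lemma \ref{Nprop}(2), $\norm{a_\zeta}_\delta$ is rapidly decreasing, and (2) follows from Lemma \ref{Nprop}(3). Proposition \ref{suff} gives $(2)\Rightarrow(1)$ and the last assertion.

Assume (2). Differentiating (\ref{expand}), we get
$$
|\partial^\beta\sigma(u)|\le C\sum_{z,\zeta}\jb\zeta^{|\beta|}\jb{u-z}^{-N}|b_\zeta(z)|.
$$
If instead (3) holds, integration by parts gives
$$
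|b_\zeta(z)|\le C\jb\zeta^{-N}\sum_{|\beta|\le N}\int\jb{z-u}^{-N}|\partial^\beta\sigma(u)|\,du .
$$
In both cases Lemma \ref{Nprop}(1) yields the other condition.
\end{proof}

For example, let $\Phi=x\cdot\eta+|x|^2/2$ and $\sigma(z)=(1+|z|^2)^{-t/2}$ with $t>0$. Then $\sigma_{j,k}\asymp(1+|j|+|k|)^{-t}$. So $T$ is compact on $M^{p,q}$ if $t>d|\delta|$. Otherwise it is unbounded, by Lemma \ref{tauber}. Compare the thresholds for boundedness in \cite{CN}.

\begin{lemma}\label{geom}
If (\ref{P}) holds, then $\norm F_\delta\asymp\sup|F|$ for every $\delta$. If it fails, then for all $n$ and $R$ there are
\begin{itemize}
\item[(1)] $\eta$ with $|\eta|>R$, and $x_1,\dots,x_n$, such that the points $\nabla_x\Phi(x_i,\eta)$ are at mutual distances at least $R$;
\item[(2)] $\xi$ with $|\xi|>R$, and points $(x_i,\eta_i)$, $1\le i\le n$, such that $\nabla_x\Phi(x_i,\eta_i)=\xi$ and the $\eta_i$ are at mutual distances at least $R$.
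\end{itemize}
\end{lemma}
\begin{proof}
The maps $\eta\mapsto\nabla_x\Phi(x,\eta)$ are bilipschitz bijections of $\R^d$, uniformly in $x$. Under (\ref{P}), $\Omega_{j,k}\ne\emptyset$ implies $|j-\nabla_x\Phi(0,k)|\le C$. So each sum in (\ref{delta}) has boundedly many nonzero terms.

Let $H(x,\cdot)$ be the inverse of $\nabla_x\Phi(x,\cdot)$. For $\eta=H(x,\xi)$ we have
$$
|H(x,\xi)-H(x',\xi)|\asymp|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x',\eta)|.
$$
So if (\ref{P}) fails, the diameters of the sets $\nabla_x\Phi(\R^d,\eta)$ and $H(\R^d,\xi)$ are unbounded functions of $\eta$ and $\xi$. Each of these functions is Lipschitz or identically infinite, so it is unbounded outside every ball. The sets are connected, and (1) and (2) follow.
\end{proof}

\begin{theorem}\label{phase}
Let $p\ne q$. The following conditions on a tame phase are equivalent:
\begin{itemize}
\item[(1)] $\Phi$ satisfies (\ref{P}).
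\item[(2)] For all $s\ge0$, $\sigma\in M^{\infty,\rho}_{1\otimes v_s}$ and $v_s$-moderate $m$, the operator $T:M^{p,q}_{m\circ\chi}\to M^{p,q}_m$ is bounded, and it is compact if and only if $\sigma\in C_0$.
\item[(3)] $T$ is bounded on $M^{p,q}$ for every $\sigma\in S^0_{0,0}\cap C_0$.
\item[(4)] If $\sigma\in S^0_{0,0}\cap C_0$ and $T$ is bounded on $M^{p,q}$, then $T$ is compact on $M^{p,q}$.
\end{itemize}
\end{theorem}
\begin{proof}
Lemma \ref{geom} and Proposition \ref{suff} give $(1)\Rightarrow(2)$, and (2) implies (3) and (4).

Suppose that (\ref{P}) fails and $\delta>0$. By Lemma \ref{geom}(2) there are points $\xi_n$, at mutual distances at least $\sqrt d$, and points $z_{n,i}=(x_{n,i},\eta_{n,i})$, $1\le i\le n$, with $\nabla_x\Phi(z_{n,i})=\xi_n$ and $|\eta_{n,i}-\eta_{n,l}|\ge\sqrt d$ for $i\ne l$. The $z_{n,i}$ are uniformly separated, since $\nabla_x\Phi$ is Lipschitz. Take $0\le\psi\in C_c^\infty(\R^{2d})$ with small support and $\psi(0)=1$. For $a>0$ put
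$$
F(z_{n,i})=n^{-a},\quad F=0\mbox{ elsewhere},\qquad\sigma=\sum_{n,i}n^{-a}\psi(\cdot-z_{n,i}).
$$
Then $\sigma\in S^0_{0,0}\cap C_0$, $|\partial^\beta\sigma|\le C_\beta F^1$, $\sigma\ge F$ and $\sigma*\gamma\ge cF$. Moreover $\norm F_\delta=\sup_nn^{\delta-a}$.

For $a<\delta$, Lemma \ref{tauber} shows that $T$ is unbounded, so (3) fails. For $a=\delta$ we have $\norm{\one_{|z|>R}F}_\delta=1$ for all $R$. By Theorem \ref{all}, $T$ is bounded and not compact, so (4) fails. For $\delta<0$, argue in the same way with Lemma \ref{geom}(1) and $|\delta|$.
\end{proof}

\begin{theorem}\label{strip}
Let $\sigma\in S^0_{0,0}$ and let $m$ be a weight. The set $J=\{\delta'\in\R:\norm\sigma_{\delta'}<\infty\}$ is an interval containing $0$.
\begin{itemize}
\item[(1)] If $\delta=0$ or $\delta$ is interior to $J$, then $T:M^{p,q}_{m\circ\chi}\to M^{p,q}_m$ is bounded. It is compact if and only if $\sigma\in C_0$.
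\item[(2)] If $\delta\notin\overline J$, this operator is unbounded.
\end{itemize}
\end{theorem}
\begin{proof}
For $0<\theta<1$ we have
\begin{equation}\label{interp}
\norm F_{\theta\delta'}\le\norm F_{\delta'}^\theta\norm F_0^{1-\theta},
\end{equation}
so $J$ is an interval. Since $\sigma\in S^0_{0,0}$, the numbers $\norm{b_\zeta}_0$ decrease rapidly.

(1) Write $\delta=\theta\delta'$ with $\delta'\in J$. By Lemma \ref{Nprop}(1), $\sup_\zeta\norm{b_\zeta}_{\delta'}<\infty$. By (\ref{interp}), $\norm{b_\zeta}_\delta$ decreases rapidly, so Theorem \ref{all} applies. Applied to $\one_{|z|>R}\sigma$, inequality (\ref{interp}) shows that $\sigma\in\Nc^0_\delta$ if and only if $\sigma\in C_0$.

(2) If $T$ is bounded, $\norm{b_\zeta}_\delta$ grows at most polynomially by Lemma \ref{tauber}. Then $\norm{b_\zeta}_{\theta\delta}$ decreases rapidly for every $\theta\in(0,1)$. By Theorem \ref{all}, $\theta\delta\in J$, so $\delta\in\overline J$.
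\end{proof}

One might expect that for $\sigma\in S^0_{0,0}$ compactness on $M^{p,q}$ is always equivalent to $\sigma\in\Nc^0_\delta$, also at the endpoints of $J$. This is false.

\begin{proposition}\label{endpoint}
If $p<q$ and (\ref{P}) fails, there is $\sigma\in S^0_{0,0}\cap\Nc^0_\delta$ such that $T$ is unbounded on $M^{p,q}$.
\end{proposition}
\begin{proof}
Otherwise the closed graph theorem for complete metrizable vector spaces gives $k$ and $C$ such that $\norm T\le C(\norm\sigma_\delta+\norm\sigma_{C^k})$ on this class. Fix $L\ge1$ and let $h=\varphi(\cdot/L)$, where $\varphi\in C_c^\infty(B(0,2))$, $0\le\varphi\le1$ and $\varphi=1$ on $B(0,1)$.

By Lemma \ref{geom}(2), choose $z_i=(x_i,\eta_i)$, $1\le i\le n$, with $\nabla\Phi(z_i)=(\xi,y_i)$ for a common $\xi$. Since $|\eta_i-\eta_l|\le C|x_i-x_l|$, we may take both the $x_i$ and the $\eta_i$ at mutual distances at least $10L$. For $z=(x,\eta)$ put
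\begin{align*}
\sigma(z)&=\sum_ih(x-x_i)h(\eta-\eta_i)e^{-2\pi i(\Phi(z)-\nabla\Phi(z_i)\cdot(z-z_i))},\\
\hat f(\eta)&=\sum_ih(\eta-\eta_i)e^{-2\pi iy_i\cdot(\eta-\eta_i)}.
\end{align*}
Then $\norm\sigma_{C^k}\le C_L$, independently of $n$. Also $\norm\sigma_\delta\le C(nL^d)^\delta$, because $[\eta]$ takes $O(nL^d)$ values on the support of $\sigma$.

Use a window with Fourier transform supported in $B(0,1/2)$. The transform of $f$ at $(y,\eta)$ is $O(\jb{y-y_i}^{-N})$ for $|\eta-\eta_i|\le3L$, and is zero for all other $\eta$. Hence $\norm f_{M^{p,q}}\le C(nL^d)^{1/q}$. On the other hand,
$$
Tf(x)=\norm h_2^2\sum_ih(x-x_i)e^{2\pi i\xi\cdot(x-x_i)},
$$
and a compactly supported window gives $\norm{Tf}_{M^{p,q}}\ge cL^d(nL^d)^{1/p}$. Therefore
$$
cL^d(nL^d)^\delta\le C(nL^d)^\delta+C_L .
$$
Letting $n\to\infty$, we get $cL^d\le C$ for every $L$, a contradiction.
\end{proof}

\subsection{PSDOs on $M^{p,q}_m$}

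For $\Phi=x\cdot\eta$, the maps $\iota$, $\kappa$ and $\chi$ are the identity and (\ref{P}) holds. Theorem \ref{main}, Proposition \ref{explicit} and Lemma \ref{geom} therefore give the following result.

\begin{theorem}
Let $T$ be the Kohn--Nirenberg operator with symbol $\sigma\in\Sc'(\R^{2d})$. Let $0<p_1\le p_2\le\infty$ and $0<q_1\le q_2\le\infty$. If $T:M^{p_1,q_1}_{m_1}\to M^{p_2,q_2}_{m_2}$ is stable, then it is compact if and only if
$$
\lim_{|z|\to\infty}\frac{m_2(z)}{m_1(z)}\,(\sigma*\gamma)(z)=0 .
$$
If $p_1,q_1>1$ and $p_2,q_2<\infty$, every compact $T$ is stable.
\end{theorem}

\end{document}
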